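\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Bm}{\mathscr{B}}
\newcommand{\ta}{\mathfrak{a}}
\newcommand{\tb}{\mathfrak{b}}
\newcommand{\tc}{\mathfrak{c}}
\newcommand{\tl}{\mathfrak{l}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{maintheo}[lem]{Main Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fait}[lem]{Fact}
\newtheorem{conj}[lem]{Conjecture}

\begin{document}

\title{Bad groups and the rank of a generic centralizer}
\author{Claude}
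\date{Autonomous unpublished manuscript}

\begin{abstract}
If a perfect connected group of finite Morley rank has a TI Carter subgroup,
then its rank is at least three times that of a generic centralizer,
with equality only for $\PSL_2(K)$.
In particular, a simple bad group with an abelian Borel subgroup $B$
has rank greater than $3\rk B$,
and the $A_1$-conjecture of Deloro and Wiscons is true.
\end{abstract}
\maketitle

\section{Introduction}

In a group of finite Morley rank, each definable set has a dimension, denoted by $\rk$,
which behaves much like the dimension of an algebraic variety.
The subject is organized around a question of Cherlin \cite{Che} and Zilber \cite{Zil};
see \cite{Tent} for a recent survey.

\begin{conj}[Cherlin--Zilber]
Every infinite simple group of finite Morley rank is an algebraic group
over an algebraically closed field.
\end{conj}

Bad groups are the oldest obstruction to it.
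We use the term in the wide sense of Corredor \cite{Cor} and Borovik--Poizat \cite{BP}:
a \emph{bad group} is a nonsolvable connected group of finite Morley rank
in which every proper connected definable subgroup is nilpotent.
Every simple group of rank 4 or 5 is bad \cite{Wis,DW5}.
To our knowledge, the following are the best nonexistence results so far.

\begin{fait}\label{known}\leavevmode
\begin{itemize}
\item {\rm (Fr\'econ, \cite{Fre})} No bad group has Morley rank $3$.
\item {\rm (Poizat and Wagner, \cite{PW,Wag})} If a simple bad group $G$ has an abelian
Borel subgroup $B$, then $\rk G>2\rk B+1$.
\item {\rm (Clausen and Tent, \cite{CT})} If $G$ is a connected Frobenius group
of finite Morley rank without involutions, with abelian complement $B$,
then $\rk G\geq 2\rk B+1$, and $G$ splits in case of equality.
\end{itemize}
\end{fait}

We work in a setting which contains both the simple bad groups and $\PSL_2(K)$.
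A subgroup $B$ of $G$ is \emph{TI} if $B\cap B^g=1$ whenever $B^g\neq B$.
It is a \emph{Carter subgroup} if it is definable, connected, nilpotent,
and of finite index in its normalizer.
The Borel subgroups of a simple bad group and the maximal tori of $\PSL_2(K)$
are TI Carter subgroups. Deloro and Wiscons expected a configuration
of this kind to characterize the second example.

\begin{conj}[$A_1$-conjecture, \cite{DW}]\label{A1}
Let $G$ be a connected group of finite Morley rank with involutions,
but with no infinite elementary abelian $2$-subgroup.
If $G$ has a proper connected definable TI subgroup $B$ of finite even index in $N_G(B)$,
then $G\simeq\PSL_2(K)$ for an algebraically closed field $K$.
\end{conj}

Zamour \cite{Zam} proved this for nonsolvable $G$ when $B$ is not a Borel subgroup,
and Alt\i nel, Corredor and Deloro \cite{ACD} showed that $\rk G=3\rk B$ in all cases.
Our main result is an optimal inequality, together with its case of equality.

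\begin{maintheo}\label{main}
Let $G$ be a perfect connected group of finite Morley rank with a proper TI Carter subgroup,
and let $x$ be a generic element of $G$. Then
$$\rk G\geq 3\rk C_G(x).$$
Equality holds if and only if $G$ is definably isomorphic to $\PSL_2(K)$
for a definable algebraically closed field $K$.
\end{maintheo}

\begin{cor}\label{corbad}
In every simple bad group $G$, a generic element $x$ satisfies $\rk G>3\rk C_G(x)$.
If a Borel subgroup $B$ of $G$ is abelian, then $\rk G>3\rk B$.
\end{cor}

\begin{cor}\label{corA1}
The $A_1$-conjecture is true.
\end{cor}

Fr\'econ's theorem is the case $\rk B=1$ of Corollary \ref{corbad}.
For abelian $B$ of larger rank, the corollary replaces Wagner's bound $2\rk B+1$ by $3\rk B$,
and its first assertion also covers nonabelian Borel subgroups.
For groups which need not be perfect, we obtain the following bound.

\begin{theo}\label{thab}
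Let $G$ be a connected group of finite Morley rank with a proper abelian TI Carter subgroup $B$.
Then $\rk G'\leq 2\rk G-3\rk B$, and the inequality is strict if $G$ has no involution.
\end{theo}

The proof is arranged as follows.
In \S\ref{seclines} we take Fr\'econ's lines, the cosets of the conjugates of $B$,
and show that a generic line meets every sufficiently large definable set.
We deduce that, in a perfect group, the commutator of a generic pair is generic
(Theorem \ref{thcomm}). This is what the earlier arguments lacked:
they only used that such a commutator is not confined to one conjugacy class.

In \S\ref{secplanes} we examine the set $\{x\mid \exists y\ [x,y]=g\}$.
The idea that this set contains a cone of lines is Fr\'econ's \cite{Fre}.
The passage from a plane to an involutive automorphism is due to Fr\'econ,
Poizat and Wagner \cite{Fre,PW,Wag}; see also \cite{CD}.
Combined with Theorem \ref{thcomm}, these ideas give the inequality,
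Corollary \ref{corbad} and Theorem \ref{thab}.

In \S\ref{secspace} we treat the case of equality. Lines and planes then form a projective space,
but only generically. Deloro and Wiscons \cite{DW} proposed to coordinatize such a space
by model-theoretic means. We do so with a generic version of the classical construction
of translations and scalars \cite[Chapter II]{Art},
and we obtain a representation of $G$ of dimension 3.

\subsection*{The remaining bad groups}

We do not eliminate all bad groups.
In particular, the existence of a simple group of Morley rank 4 remains open.
When $B$ is nonabelian, our bound concerns the generic centralizer,
which is smaller than $B$, and we do not know whether $\rk G>3\rk B$ holds.

\section{Background material}

Our general references are \cite{BN} and \cite{Poi}.
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

\subsection{Ranks and types}

The statements above are unaffected by elementary extension,
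so we work in a saturated model, with imaginaries.
A definable set or map is identified with its canonical parameter.
The Morley rank of types is additive:
$$\rk(a,b/E)=\rk(a/E,b)+\rk(b/E),$$
and $a$ is independent from $b$ over $E$ if and only if $\rk(a/E,b)=\rk(a/E)$.
An element $a$ of a definable set $X$ is \emph{generic in $X$ over $E$} if $\rk(a/E,X)=\rk X$.
A set of Morley degree 1 has just one generic type.

Types over algebraically closed sets are stationary,
and we identify them with their global nonforking extensions.
Definable bijections act on these types.
We have $f(\pp)=\qq$ as soon as $f$ sends a realization of $\pp$ independent from $f$
to a realization of $\qq$ independent from $f$.
Stabilizers of types under definable group actions are definable.
The stabilizer of $\pp$ under left translations has rank at most $\rk\pp$.

\begin{fait}[{Hrushovski--Weil, \cite[Theorem 5.23]{Poi}}]\label{chunk}
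Let $\pp$ be a stationary type, and let $*$ be a definable operation on its independent pairs
of realizations. Suppose that, for independent realizations $x,y,z$,
the element $x*y$ realizes $\pp$, each of $x,y,x*y$ is definable from the other two,
and $(x*y)*z=x*(y*z)$.
Then a definable bijection identifies $\pp$ with the generic type of a connected definable group,
and $*$ with its group law.
\end{fait}

\subsection{Groups and fields}

\begin{fait}\label{basic}
The following hold in finite Morley rank.
\begin{enumerate}
\item {\rm \cite[Chapter 5]{BN}} The derived subgroup of a connected group is definable and connected.
\item {\rm \cite[Chapter 6]{BN}} An infinite nilpotent group has an infinite center.
In a nilpotent group, a definable subgroup of infinite index has infinite index in its normalizer.
\item {\rm \cite[Proposition 1.1]{BBC}} In a nontrivial connected group,
every element has an infinite centralizer.
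\item {\rm \cite[Lemma 2.1]{Wag}} In a group without involutions, each element has a unique square root,
and this root lies in every definable subgroup containing the element.
\item {\rm \cite[Chapter 8]{BN}} An infinite division ring is an algebraically closed field.
A definable group of automorphisms of such a field is trivial.
\end{enumerate}
\end{fait}

\subsection{Bad groups and dihedral configurations}

\begin{fait}[{\cite{Cor,BP}, \cite[Theorem 13.3]{BN}}]\label{bad}
A simple bad group has no involution, and its Borel subgroups,
that is its maximal proper connected definable subgroups, are TI Carter subgroups.
\end{fait}

\begin{fait}[{\cite[Proposition 1]{DW}, \cite[Theorem 3]{ACD}}]\label{dihedral}
Under the hypotheses of Conjecture \ref{A1},
the group $B$ is abelian and inverted by an involution of $G$, and $\rk G=3\rk B$.
\end{fait}

\section{Lines}\label{seclines}

From now on, $G$ is a connected group of finite Morley rank,
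$B$ is a proper TI Carter subgroup, and $\Bm$ is the set of its conjugates.
We name the parameters defining $B$, and we put
$$n=\rk G,\qquad r=\rk B,\qquad m=n-r=\rk\Bm,\qquad k=\rk C_G(x)\ \text{ for generic }x.$$
Note that $B$ is infinite, since otherwise $G=N_G(B)$ would be finite.

\begin{lem}\label{lemTI}
Let $C\in\Bm$.
\begin{enumerate}
\item The set $\bigcup\Bm$ is generic in $G$.
If $1\neq c\in C$, then $C_G(c)\leq N_G(C)$ and $C_G(c)^\circ\leq C$.
We have $1\leq k\leq r$, and $k=r$ if and only if $B$ is abelian.
\item A connected nilpotent definable subgroup $U$ with $U\cap C\neq1$ is contained in $C$.
\item Let $H$ be a connected definable subgroup with $H\cap C\neq 1$.
The $H$-orbit of $C$ has rank $\rk H-\rk(H\cap C)$,
and it contains every member of $\Bm$ meeting $H$ nontrivially.
If $H\not\leq C$, then $\rk H\geq2\rk(H\cap C)$. In particular $n\geq 2r$.
\item If $N$ is a normal definable subgroup and $N\cap C\neq1$, then $G=NC$.
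\end{enumerate}
\end{lem}

\begin{proof}
(1) The members of $\Bm$ meet pairwise trivially, so their union has rank $m+r=n$.
An element centralizing $c$ normalizes the only member of $\Bm$ containing $c$.
A generic $x$ is generic in the member $C_x$ of $\Bm$ containing it,
and $Z(C_x)^\circ\leq C_G(x)^\circ\leq C_x$. The assertions on $k$ follow.

(2) The normalizer of $U\cap C$ normalizes $C$, so $U\cap C$ has finite index in its normalizer in $U$.
By Fact \ref{basic} (2), we have $U\cap C=U$.

(3) The group $H\cap C$ has finite index in $N_H(C)$, which gives the rank of the orbit.
So the $H$-conjugates of $(H\cap C)\setminus\{1\}$ cover a generic subset of $H$.
Two such orbits would give two disjoint generic subsets.
If $H\not\leq C$, there is $a\in H\setminus N_G(C)$,
and $(u,v)\mapsto uav$ is injective on $(H\cap C)^2$.

(4) The conjugates of $N\cap C$ show that $\rk N\geq m+\rk(N\cap C)$, so $\rk(NC)\geq n$.
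\end{proof}

\begin{defi}
A \emph{line} is a coset $Cx$, with $C\in\Bm$ and $x\in G$.
\end{defi}

The line $Cx$ determines $C$. Translations on either side permute the lines transitively,
and the set of lines has rank $2m$ and degree 1.
Two distinct points $p$ and $q$ lie on at most one line, which we denote by $l(p,q)$.
It exists exactly when $pq^{-1}\in\bigcup\Bm$.

The next proof is the pair count familiar from Kaufman's proof of Marstrand's projection theorem.

\begin{prop}\label{proj}
Let $E$ be a set of parameters, and let $x\in G$ satisfy $\rk(x/E)\geq m$.
If $C$ is generic in $\Bm$ over $E,x$, then the line $Cx$ is generic over $E$.
\end{prop}

\begin{proof}
Put $\lambda=Cx$, $s=\rk(x/E)$ and $f=\rk(x/E,\lambda)$. Then $\rk(\lambda/E)=s+m-f$.
If $f=0$, this is at least $2m$.
Otherwise, let $x'$ realize $\tp(x/E,\lambda)$ independently from $x$ over $E,\lambda$.
Then $x'\neq x$, so $\lambda=l(x,x')$, and
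$$2s\geq\rk(x,x'/E)=\rk(\lambda/E)+2f=2(s+m)-\rk(\lambda/E).$$
Again $\rk(\lambda/E)\geq2m$.
\end{proof}

Let $\tc$ be the type of $[x,y]$, for independent generic elements $x$ and $y$.
It is stationary and invariant under conjugation.
Since $x^y$ is generic in the conjugacy class of $x$, we have $\rk([x,y]/x)=n-k$. Hence
\begin{equation}\label{eqfibre}
\rk(x/[x,y])=2n-k-\rk\tc.
\end{equation}

\begin{theo}\label{thcomm}
If $G$ is perfect, or if $B$ is abelian, then $\tc$ is the generic type of $G'$.
\end{theo}

\begin{proof}
Let $S$ be the stabilizer of $\tc$ under left translations. It is a normal definable subgroup.

\medskip
\emph{1. The group $Z(B)$ is central modulo $S$.}
\medskip

We fix $1\neq\zeta\in Z(B)$ and name it. Let $x,y,a$ be independent generic elements, and put
$$C=B^a,\qquad z=\zeta^a,\qquad g=[x,z],\qquad h=[x,y].$$
By \eqref{eqfibre}, we have $\rk(x/h)\geq n-k\geq m$.
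So the line $Cx$ is independent from $h$ by Proposition \ref{proj}.
As $N_G(B)/B$ is finite and $B$ centralizes $\zeta$, the element $z$ is algebraic over $C$.
Moreover $[cx,z]=[x,z]$ for every $c\in C$.
Thus $g$ is algebraic over the line $Cx$, and $g$ is independent from $h$.

On the other hand,
$$g^{-1}h=(x^z)^{-1}x^y=[x^z,z^{-1}y],$$
and $(x^z,z^{-1}y)$ is a generic pair. So $g^{-1}h$ realizes $\tc$.
It has rank $\rk(h/g)=\rk\tc$ over $g$, and therefore $g\in S$.
The definable subgroup $\{u\in G\mid [u,z]\in S\}$ contains $x$, which is generic over $z$,
so it is $G$. Hence $z$, and then $\zeta$, is central modulo $S$.

\medskip
\emph{2. Conclusion.}
\medskip

If $B$ is abelian, the generic set $\bigcup\Bm$ is central modulo $S$, so $G'\leq S$.
Suppose that $G$ is perfect. The group $S$ contains $\zeta^{-1}\zeta^G$, which has rank $m$.
So $G=SB$, by ranks if $S\cap B=1$, and by Lemma \ref{lemTI} (4) otherwise.
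Then $G/S$ is nilpotent, and $S=G$.
In both cases $\rk G'\leq\rk S\leq\rk\tc\leq \rk G'$.
\end{proof}

\section{Planes}\label{secplanes}

We fix independent generic elements $x$ and $y$, and we put $g=[x,y]$ and $E=\acl(x,g)$.
Let $C$ be the member of $\Bm$ containing $y$, let $A=C_G(y)^\circ\leq C$,
and let $d$ be generic in $A$ over $x,y$.

\begin{lem}\label{lemcone}\leavevmode
\begin{enumerate}
\item The elements $x$ and $dx$ have the same type over $\acl(g)$.
If $c$ is generic in $C_G(x)^\circ$ over $x,y$, then $y$ and $cy$ have the same type over $E$.
\item We have $\rk(C/E)=k$ and $\rk(d/E)=2k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both $x$ and $dx$ are generic over $y$ in the coset $Ax$, which has degree 1.
So they have the same type over $\acl(y,Ax)$.
This set contains $g$, because $[ax,y]=g$ for all $a\in A$.
The second assertion is symmetric.

(2) We have $\rk(y/E)=2n-(2n-k)=k$.
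If $y'\in C$ and $[x,y']=g$, then $y'y^{-1}\in C\cap C_G(x)$.
This group is finite by Lemma \ref{lemTI} (1), since $x\notin C$.
So $y$ and $C$ are interalgebraic over $E$.
Finally $d$ determines $C$, whence $\rk(d/E)=\rk(y,d/E)=2k$.
\end{proof}

\begin{prop}\label{ineq}
We have $\rk\tc\leq2n-3k$.
In particular, $n\geq3k$ if $G$ is perfect, and $\rk G'\leq 2n-3r$ if $B$ is abelian.
\end{prop}

\begin{proof}
Lemma \ref{lemcone} gives $\rk(x/g)=\rk(dx/g)\geq\rk(d/E)=2k$.
We apply \eqref{eqfibre} and Theorem \ref{thcomm}.
\end{proof}

\emph{For the rest of this section we assume that $\rk\tc=2n-3k$.}
We put $\pp=\tp(d/E)$. This type has rank $2k$, and it plays the role of Fr\'econ's plane.

\begin{lem}\label{lemsym}
We have $\pp^{-1}=\pp$, and $u\pp u=\pp$ for each realization $u$ of $\pp$ over $E$.
If $u$ and $v$ are independent realizations of $\pp$ over $E$, then $uv^{-1}\in\bigcup\Bm$.
\end{lem}

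\begin{proof}
Since $d^{-1}$ is generic in $A$ over $x,y$, we have $\pp^{-1}=\pp$.
Let $\qq=\tp(x/\acl(g))$ and $x_1=dx$.
By our assumption $\rk\qq=2k$, so $x$ and $x_1$ are independent realizations of $\qq$, and
$\pp=\qq x^{-1}=x\qq^{-1}$.
The equality $\qq x^{-1}=x\qq^{-1}$ remains true for the other realization $x_1$. Therefore
$$d\,\pp\, d=x_1x^{-1}(x\qq^{-1})x_1x^{-1}=(x_1\qq^{-1})x_1x^{-1}=\qq x^{-1}=\pp,$$
and the same holds for each $E$-conjugate of $d$.
Finally, $(ux,vx)$ and $(x_1,x)$ have the same type, and $x_1x^{-1}\in C$.
\end{proof}

Let $H$ be the smallest definable subgroup containing all realizations of $\pp$ over $E$.
It is $E$-definable, and it contains the generic elements of $A$.
So $A\leq H^\circ$, and $H$ is connected.
Since $\rk(C/E)>0$, \emph{no nontrivial $E$-definable subgroup is contained in $C$}.
In particular $H\not\leq C$.

\begin{prop}\label{dicho}
One of the following holds.
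\begin{itemize}
\item[(a)] The type $\pp$ is the generic type of $H$.
\item[(b)] There is an $E$-definable automorphism $\sigma$ of $H$, with $\sigma^2=1$,
such that for $a,b\in H$ we have $a\pp b^{-1}=\pp$ if and only if $b=\sigma(a)$.
It inverts $A$ and each realization of $\pp$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma=\{(a,b)\in H\times H\mid a\pp b^{-1}=\pp\}$.
By Lemma \ref{lemsym}, this definable group is invariant under the exchange of coordinates,
and it contains $(u,u^{-1})$ for each realization $u$ of $\pp$.
So both of its projections are onto $H$,
and $L=\{a\in H\mid a\pp=\pp\}$ is an $E$-definable normal subgroup of $H$.

Suppose that $L$ is infinite. The connected group $M=L^\circ A$ is not contained in $C$,
so $\rk M\geq2k$ by Lemma \ref{lemTI} (3).
If $a$ is generic in $L^\circ$ over $E,y,d$, then $ad$ is generic in $M$ over $E,y$,
and it realizes $\pp$ over $E$. As $\rk\pp=2k$, the type $\pp$ is the generic type of $M$.
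Then $M=H$, and (a) holds.

Suppose that $L$ is finite, hence central in $H$, and let $a\in L$.
Then $ad$ realizes $\pp$, so it is a nontrivial element of some $C'\in\Bm$.
It centralizes the infinite group $Z(A)^\circ\leq C$, so $C'=C$ and $a\in C$.
Thus $L\leq C$, which forces $L=1$.
Now $\Sigma$ is the graph of an automorphism $\sigma$, with $\sigma^2=1$,
inverting the realizations of $\pp$.
It inverts the generic elements of $A$, so two independent ones commute,
and $A$ is abelian and inverted by $\sigma$.
\end{proof}

In case (b), we put $I=\{h\in H\mid\sigma(h)=h^{-1}\}$ and $D=(H\cap C)^\circ$.

\begin{lem}\label{lemI}
In case {\rm (b)}, the map $i\mapsto iD$ is injective on $I\setminus N_G(C)$,
and this set has rank at least $2k$. So $\rk H\geq\rk(ID)\geq2k+\rk D$.
\end{lem}

\begin{proof}
The group $\sigma(D)$ contains $A$, so $\sigma(D)=D$ by Lemma \ref{lemTI} (2).
Let $i,j\in I\setminus N_G(C)$ with $j^{-1}i\in D$.
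Applying $\sigma$, we get $ij^{-1}\in D$. Hence $j^{-1}i=(ij^{-1})^j\in D\cap D^j=1$.

Let $(y',C',A',d')$ be an $E$-conjugate of $(y,C,A,d)$, independent from $C$ over $E$.
Then $C'\neq C$, so $A'\cap N_G(C)$ is finite.
Thus $d'\in I\setminus N_G(C)$, and $\rk(d'/E,C)=2k$.
\end{proof}

The next result is close to the nonexistence of generic projective planes in \cite{CT}.
With Proposition \ref{ineq}, it proves Theorem \ref{thab}.

\begin{prop}\label{invol}
If $B$ is abelian, then $G$ has an involution.
\end{prop}

\begin{proof}
Here $k=r$ and $A=D=C$. Suppose that $G$ has no involution.
If $a^{-1}=cac'$ with $c,c'\in C$, then $(ac)^2\in C$, so $a\in C$ by Fact \ref{basic} (4).
Since $H\neq C$, it suffices to show that $CaC=Ca^{-1}C$ for $a$ generic in $H$.
In case (a) this is clear, as both double cosets have rank $2r=\rk H$.

In case (b), let $F=C_H(\sigma)$. The group $H$ acts on $I$ by $h\cdot i=hi\sigma(h)^{-1}$.
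This action is transitive, since $i=i^{1/2}\cdot1$, and it fixes $\pp$.
So $\rk I=2r$ and $\rk H=2r+\rk F$.
As $F\cap C=1$, the $F$-conjugates of $C$ form a family of rank $\rk F$.
They are contained in $I$, so $\rk F\leq r$.
By Lemma \ref{lemI}, we get $\rk F=r$ and $\rk H=3r$, and $IC$ is generic in $H$.

If $f\in F\setminus N_G(C)$ and $cfc'\in F$ with $c,c'\in C$, then applying $\sigma$ gives $c^2fc'^2=f$,
so $c=c'=1$. As $F\cap N_G(C)$ is finite, the set $CFC$ has rank $3r$.
Thus a generic $a$ lies in both $CFC$ and $IC$.
The first membership gives $\sigma(CaC)=CaC$, and the second gives $\sigma(CaC)=Ca^{-1}C$.
\end{proof}

When $G$ is perfect, our standing assumption reads $n=3k$.

\begin{prop}\label{equal}
If $G$ is perfect, then $B$ is abelian, $H=G$, and case {\rm (b)} holds.
Moreover, $G$ has no proper nontrivial normal definable subgroup.
\end{prop}

\begin{proof}
Let $C'$ be generic in $\Bm$ over $E$.

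\medskip
\emph{1. We have $H\cap C'\neq1$.}
\medskip

Otherwise $2k\leq\rk H\leq m=3k-r$. So $r=k$, the group $B$ is abelian, and $\rk H=2r$.
Now $y\in C=A\leq H$. By Lemma \ref{lemcone} (1), the group $H$ contains $cy$
for each generic $c$ of $C_G(x)^\circ$. So it contains $C_G(x)^\circ$, hence $x$, and $g\in H'$.
Proposition \ref{ineq}, applied to $H$ and its TI Carter subgroup $C$, gives $\rk H'\leq r$.

But $g$ is generic in $G$ by Theorem \ref{thcomm}, so it lies in some $C_g\in\Bm$.
By Fact \ref{basic} (3) and Lemma \ref{lemTI} (1), the group $H'\cap C_g$ is infinite.
The $H$-orbit of $C_g$ has rank at least $2r-r=r$, so $\rk H'>r$, a contradiction.

\medskip
\emph{2. The group $B$ is abelian, $H=G$, and case {\rm (b)} holds.}
\medskip

By 1.\ and Lemma \ref{lemTI} (3), the $H$-orbit of $C$ is generic in $\Bm$,
so $\rk H=m+\rk(H\cap C)\geq m+k$. As $m\geq n/2>k$, case (a) is excluded.
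Lemma \ref{lemI} now gives $m\geq2k$, that is $r\leq k$.
So $B$ is abelian and $\rk H\geq 3k=n$.

\medskip
\emph{3. Normal subgroups.}
\medskip

Let $N$ be a proper normal definable subgroup.
Since $G$ is perfect, $N$ meets each member of $\Bm$ trivially, by Lemma \ref{lemTI} (4).
So for $1\neq b\in\bigcup\Bm$, the class $b^{N^\circ}$ is generic in $bN^\circ$.
Consequently, if $B$ and $B^a$ have nontrivial elements that agree modulo $N^\circ$,
then these are $N^\circ$-conjugate, and $a\in N_G(B)N^\circ$.
Thus the image of $B$ is a proper abelian TI Carter subgroup of rank $r$ in $G/N^\circ$.
Proposition \ref{ineq} gives $\rk(G/N^\circ)\geq3r$, so $N$ is finite and central.

If $z\in N$ and $u$ is generic over $z$, then $u$ and $zu$ are generic and have the same centralizer.
So they lie in the same member of $\Bm$, and $z=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corbad}]
By Fact \ref{bad} and Proposition \ref{ineq}, we have $n\geq3k$.
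In case of equality, $B$ is abelian by Proposition \ref{equal},
and Proposition \ref{invol} provides an involution, contradicting Fact \ref{bad}.
\end{proof}

\section{A projective space}\label{secspace}

In this section $G$ is perfect and $n=3k$.
By Proposition \ref{equal}, the group $B$ is abelian, $n=3r$ and $m=2r$.
We keep $\pp$, $\sigma$ and $I$ from \S\ref{secplanes}, and we name the elements of $E$.
The automorphism $\sigma$ inverts one member $C$ of $\Bm$, so it permutes $\Bm$.
By Lemma \ref{lemI}, the set $I\setminus N_G(C)$ embeds definably in $G/C$.
Hence $I$ has rank $2r$ and degree 1, with generic type $\pp$.

\subsection{Incidence}

\begin{defi}
A \emph{plane} is a set of the form $Ia$, with $a\in G$.
\end{defi}

By Proposition \ref{dicho}, distinct elements $a$ give planes with distinct generic types.
So the set of planes has rank $3r$ and degree 1.
Right translations preserve lines and planes, and they do not change $pq^{-1}$.
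Thus in the next two proofs we may assume that $\Lambda=I$.
We shall repeatedly use the following computation:
\begin{equation}\label{eqinv}
\text{if $p,q\in I$ and $1\neq c=pq^{-1}\in C_1\in\Bm$, then $\sigma(c)=(c^{-1})^q$ and $\sigma(C_1)=C_1^q$.}
\end{equation}

\begin{lem}\label{inc}
Let $\Lambda$ be a plane.
\begin{enumerate}
\item If $p,q\in\Lambda$ and $pq^{-1}$ is generic in $G$, then $l(p,q)\subseteq\Lambda$.
\item If $p$ is generic in $\Lambda$, and $q$ is generic in $G$ over $\Lambda,p$,
then the line $l(p,q)$ is generic over $\Lambda$.
\item A line which is generic over $\Lambda$ meets $\Lambda$ in exactly one point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $c=pq^{-1}$ is generic in some $C_1\in\Bm$.
By \eqref{eqinv}, the automorphism $\theta:h\mapsto q\sigma(h)q^{-1}$ inverts $c$.
Some conjugate $\theta_0$ of $\sigma$ by an inner automorphism inverts $C_1$.
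Then $\theta_0^{-1}\theta$ is the conjugation by an element $w$ centralizing $c$, and $w\in N_G(C_1)$.
As $N_G(C_1)/C_1$ is finite, the group $C_{C_1}(w)$ is definable over $\acl(C_1)$.
It contains $c$, so it is $C_1$. Hence $\theta$ inverts $C_1$.
For $u\in C_1$ we get $\sigma(uq)=q^{-1}\theta(u)=(uq)^{-1}$, so $C_1q\subseteq I$.

(2) This is Proposition \ref{proj}, since $\rk\Lambda=m$.

(3) The intersection is nonempty by (2), as there is only one generic type of lines.
Write the line as $C_1u$, with $u$ generic over $C_1$.
If it had two points in $I$, then \eqref{eqinv} would give $\sigma(C_1)=C_1^u$, which is impossible.
\end{proof}

\begin{lem}\label{inplane}
Let $p,q$ be independent generic points of a plane $\Lambda$.
Then $pq^{-1}$ is generic in $G$, the line $l(p,q)$ has rank $2r$ over $\Lambda$,
and $p,q$ are independent generic points of this line over $\Lambda$.

Call such a line a \emph{generic line of $\Lambda$}.
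Two independent generic lines of $\Lambda$ meet in a point,
which is generic in $\Lambda$ and generic in each of the two lines over $\Lambda$.
\end{lem}

\begin{proof}
By Lemma \ref{lemsym}, the element $pq^{-1}$ lies in some $C_1\in\Bm$.
By \eqref{eqinv}, the line $C_1q$ is algebraic over $C_1$, so its rank is at most $2r$.
Since $\rk(p,q)=4r$, this rank is $2r$, and $p,q$ are independent generic points of the line.
Then $C_1$ is generic in $\Bm$ and $pq^{-1}$ is generic in $C_1$, hence in $G$.

Let $s$ be generic in $\Lambda$ over $p,q$. The lines $l(p,q)$ and $l(p,s)$ are distinct,
so they determine $p$, and $\rk(q,s)$ is at most $2r$ over them.
So this pair of lines has rank $4r$, and they are independent.
The generic lines of $\Lambda$ realize a single stationary type,
so every independent pair has the type of this one.
\end{proof}

Conversely, by uniqueness of types, two independent generic points of a generic line of $\Lambda$
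are independent generic points of $\Lambda$.

\begin{lem}\label{three}
Three independent generic points $p,q,s$ of $G$ lie in exactly one plane $P(p,q,s)$.
This plane is generic, and $p,q,s$ are independent generic points of it.
Conversely, three independent generic points of a generic plane are independent and generic in $G$.
\end{lem}

\begin{proof}
Let $p,q,s$ be independent generic points of a generic plane $\Lambda$,
and let $\Lambda'$ be any plane containing them.
Choose $u$ generic in $l(q,s)$, and then $v$ generic in $l(p,u)$, over all the previous data.
The points $p,u$ are independent and generic in $\Lambda$.
So Lemmas \ref{inplane} and \ref{inc} (1) give $u\in\Lambda\cap\Lambda'$,
and then $v\in\Lambda\cap\Lambda'$.
As $u$ is the intersection of $l(p,v)$ and $l(q,s)$,
we have $\rk(v/p,q,s,\Lambda,\Lambda')=2r$. Hence $\Lambda'=\Lambda$.
It follows that $\rk(p,q,s)=\rk(\Lambda,p,q,s)=9r$.
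We conclude by uniqueness of the generic type of $G^3$.
\end{proof}

\subsection{Translations}

We fix a generic plane $\Pi$, to serve as the plane at infinity.
If $p$ and $x$ are independent generic points of $G$ over $\Pi$,
let $\omega(p,x)$ be the only point of $\Pi$ on $l(p,x)$.
Since $\rk(x/\Pi,p)=3r$, the point $\omega=\omega(p,x)$ is generic in $\Pi$ over $p$,
and $x$ is generic in $l(p,\omega)$ over $\Pi,p,\omega$.
By uniqueness of types, every pair $(\omega,x)$ with these two properties arises in this way.

\begin{lem}\label{para}
Let $p,x_1,x_2$ be independent generic points over $\Pi$, and let $\omega_i=\omega(p,x_i)$.
The lines $l(x_1,\omega_2)$ and $l(x_2,\omega_1)$ meet in one point $z$,
which we denote by $\mu(x_1,p,x_2)$.
It is generic in $P(p,\omega_1,\omega_2)$ over $\Pi,p,\omega_1,\omega_2$.
Over $\Pi,p$, each of $x_1,x_2,z$ is definable from the other two.
\end{lem}

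\begin{proof}
By Lemma \ref{three}, the points $p,\omega_1,\omega_2$ are independent and generic in $G$,
so the plane $\Lambda=P(p,\omega_1,\omega_2)$ exists. It contains $x_1$ and $x_2$.
The quadruple $(x_1,\omega_2,x_2,\omega_1)$ determines $p$, so it has rank $6r+2r$ over $\Lambda$.
Thus it consists of independent generic points of $\Lambda$, and $z$ exists by Lemma \ref{inplane}.

The point $x_1$ is the intersection of $l(p,\omega_1)$ and $l(z,\omega_2)$, and similarly for $x_2$.
So $\rk(z/\Pi,p,\omega_1,\omega_2)=2r$.
Finally, $\omega_2$ is the only point of $\Pi$ on $l(x_1,z)=l(x_1,\omega_2)$, by Lemma \ref{inc}.
So $x_1$ and $z$ determine $\omega_1$ and $\omega_2$, hence $x_2$. The other case is symmetric.
\end{proof}

We fix a point $e$ generic over $\Pi$, and we put $E_1=\acl(\Pi,e)$.
For independent generic points $x_1,x_2$ over $E_1$, we define $x_1*x_2=\mu(x_1,e,x_2)$.
This operation is commutative.

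\begin{lem}\label{cube}
Let $x_1,x_2,x_3$ be independent generic points over $E_1$, and let $x_{ij}=x_i*x_j$. Then
$$x_{12}*x_3=\mu(x_{12},x_2,x_{23})=x_1*x_{23}.$$
\end{lem}

\begin{proof}
Let $\omega_i=\omega(e,x_i)$. The points $e,\omega_1,\omega_2,\omega_3$ are independent and generic in $G$,
and $\Pi=P(\omega_1,\omega_2,\omega_3)$.
By Lemma \ref{para}, the points $x_2,x_{12},x_{23}$ are independent and generic over $E_1$.
So $z=\mu(x_{12},x_2,x_{23})$ is defined.
It is the intersection of $\lambda=l(x_{12},\omega_3)$ and $l(x_{23},\omega_1)$.
By symmetry, it suffices to show that $z=x_{12}*x_3$. Both of these points lie on $\lambda$.
Put $\Lambda=P(e,\omega_1,\omega_2)$ and $\Lambda_3=P(x_3,\omega_1,\omega_2)$.

\medskip
\emph{1. Both points lie in $\Lambda_3$.}
\medskip

We use Lemma \ref{inc} (1). We have $x_{23}\in l(x_3,\omega_2)\subseteq\Lambda_3$.
As $x_{23}$ is generic over $\omega_1$, we get $z\in l(x_{23},\omega_1)\subseteq\Lambda_3$.

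The points $e,x_{12},\omega_1,\omega_2$ are independent and generic in $\Lambda$.
So $l(e,x_{12})$ meets the line $l(\omega_1,\omega_2)$, which is contained in $\Pi\cap\Lambda_3$.
The common point must be $\omega=\omega(e,x_{12})$.
As $x_3$ is generic over $\omega$, we get $x_{12}*x_3\in l(x_3,\omega)\subseteq\Lambda_3$.

\medskip
\emph{2. The line $\lambda$ meets $\Lambda_3$ in only one point.}
\medskip

Over $\omega_1,\omega_2,\omega_3$, the tuple $(e,x_1,x_2,x_3)$ has rank $6r$,
and it is determined by $(x_{12},x_3)$.
Indeed, $\Lambda=P(x_{12},\omega_1,\omega_2)$;
the point $e$ is the only point of $\Lambda$ on $l(x_3,\omega_3)=l(e,\omega_3)$, by Lemma \ref{inc};
and $x_1,x_2$ are then recovered as in Lemma \ref{para}.
So $x_{12},\omega_3,x_3,\omega_1,\omega_2$ are five independent generic points of $G$.
Hence $\lambda$ is generic over $\Lambda_3$, and Lemma \ref{inc} (3) applies.
\end{proof}

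By Fact \ref{chunk}, after enlarging $E_1$ if necessary, we may identify the generic points of $G$ over $E_1$
with the generic elements of a connected definable abelian group $(V,+)$ of rank $3r$,
in such a way that $*$ becomes $+$. Lemma \ref{cube} then gives
\begin{equation}\label{eqmu}
\mu(x,p,y)=x-p+y\qquad\text{for independent generic $p,x,y$ over $E_1$.}
\end{equation}
We call \emph{direction} a generic point of $\Pi$ over $E_1$.

\begin{prop}\label{spread}
For each direction $\omega$, there is a connected definable subgroup $V_\omega$ of rank $r$ such that,
for $p$ generic over $E_1,\omega$, the line $l(p,\omega)$ and the coset $p+V_\omega$
have the same generic type. Moreover:
\begin{enumerate}
\item if $\omega\neq\omega'$, then $V_\omega\cap V_{\omega'}=0$;
\item if $\omega_1,\omega_2$ are independent over $E_1$,
then $V_{\omega_1}+V_{\omega_2}$ depends only on $l(\omega_1,\omega_2)$;
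\item if $\omega_1,\omega_2,\omega_3$ are independent over $E_1$,
then $V=V_{\omega_1}\oplus V_{\omega_2}\oplus V_{\omega_3}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tl$ be the generic type of $l(e,\omega)$, seen in $V$, and let $x$ realize $\tl$ over $E_1,\omega,p$.
By Lemma \ref{para}, the point $p'=p+x$ is generic in $l(p,\omega)$ over $E_1,\omega,p$.
So the generic type of this line is $p+\tl$.
The point $p'$ is also generic over $E_1,\omega$, and it defines the same line.
Hence $p'+\tl=p+\tl$, that is $x+\tl=\tl$.
Thus $\tl$ is the generic type of its stabilizer $V_\omega$, which is connected.

(1) Let $v\in V_\omega\cap V_{\omega'}$, and let $p$ be generic over $E_1,\omega,\omega',v$.
Over these parameters, $p$ is generic in $p+V_\omega$, and so is $p+v$. Hence $p+v\in l(p,\omega)$.
Likewise $p+v\in l(p,\omega')$.
These two lines are distinct, since each of them meets $\Pi$ once. So $v=0$.

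(2) By Lemma \ref{para}, the generic type of $V_{\omega_1}+V_{\omega_2}$ is that of
$\Lambda=P(e,\omega_1,\omega_2)$. This is the only plane containing $e$ and $l(\omega_1,\omega_2)$.

(3) Let $v\in(V_{\omega_1}+V_{\omega_2})\cap V_{\omega_3}$.
Choose independent generic elements $u$ of $V_{\omega_1}+V_{\omega_2}$ and $w$ of $V_{\omega_3}$,
over all the data. The point $u$ is generic in $\Lambda$, and $\omega_3$ is generic over $\Lambda,u$.
So $u$ is the only point of $\Lambda$ on $l(u,\omega_3)=l(u+w,\omega_3)$.
The same applies to the pair $(u+v,w-v)$, which has the same sum. Hence $v=0$.
By (1) the sum is direct, and it has rank $3r$.
\end{proof}

\subsection{Scalars}

\begin{prop}\label{field}
The group $V$ is a definable vector space of dimension $3$ over a definable algebraically closed field $K$
of rank $r$. Over a suitable set $E_3\supseteq E_1$, the groups $V_\omega$, for $\omega$ generic in $\Pi$,
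are exactly the generic vector lines.
\end{prop}

\begin{proof}
Fix independent directions $\omega_1,\omega_2,\omega_3$.
Put $V_i=V_{\omega_i}$ and $E_2=\acl(E_1,\omega_1,\omega_2,\omega_3)$.
If $\omega$ is generic in $\Pi$ over $E_2$, then by Proposition \ref{spread} (3),
$$V_\omega=\{w+\alpha w+\beta w\mid w\in V_1\}$$
for definable isomorphisms $\alpha:V_1\to V_2$ and $\beta:V_1\to V_3$.
By Proposition \ref{spread} (1), the pair $(\alpha,\beta)$ is interdefinable with $\omega$ over $E_2$,
so it has rank $2r$. The maps occurring below are expressions of bounded length in such isomorphisms,
so they may be regarded as elements of one definable set.

\medskip
\emph{1. Multiplication.}
\medskip

The groups $V_\omega+V_3$, $V_\omega+V_2$ and $V_\omega+V_1$ determine
$\alpha$, $\beta$ and $\beta\alpha^{-1}$ respectively.
Each line $l(\omega,\omega_i)$ has rank $r$ over $E_2$, by Lemma \ref{inplane}.
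So these three maps have rank at most $r$, by Proposition \ref{spread} (2).
Any two of them determine $\omega$, so they have rank $r$ and are pairwise independent.
Let $\ta$ and $\tb$ be the types of $\alpha$ and $\beta$ over $E_2$.
Then every independent pair $(\alpha,\beta)$ of realizations of $\ta$ and $\tb$
comes from a generic $\omega$, and it satisfies $\beta\alpha^{-1}\ta=\tb$.

Fix one such pair $(\alpha_0,\beta_0)$, coming from $\omega_0$, and put $E_3=\acl(E_2,\omega_0)$.
We use $\alpha_0$ and $\beta_0$ to identify $V_2$ and $V_3$ with $W=V_1$.
Now $V=W^3$ and $\alpha_0=\beta_0=1$, so $\ta=\tb$.
Using the pair $(\alpha_0,\beta)$, we obtain
\begin{equation}\label{eqmult}
\beta\ta=\ta\qquad\text{for each realization $\beta$ of $\ta$ over $E_3$.}
\end{equation}

\medskip
\emph{2. Addition.}
\medskip

By Lemma \ref{inplane}, the lines $l(\omega_0,\omega_1)$ and $l(\omega_2,\omega_3)$ meet in a direction $\eta$.
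The points $\eta,\omega_1$ are independent and generic in the first line,
so they are independent directions. The same holds for $\eta,\omega_3$.
Proposition \ref{spread} (2) gives
$$V_\eta\leq(V_{\omega_0}+V_1)\cap(V_2+V_3)=\{(0,w,w)\mid w\in W\},$$
and equality holds by ranks.
For $\omega$ generic over $E_3$, the group $V_\omega+V_\eta$ determines $\beta-\alpha$.
As in 1., the map $\beta-\alpha$ has rank $r$ over $E_3$ and is independent from each of $\alpha$ and $\beta$.
So $(\beta-\alpha)+\ta=\ta$.

\medskip
\emph{3. The field.}
\medskip

Let $K$ be the set of definable endomorphisms $\kappa$ of $W$ such that $\kappa+\ta=\ta$.
Each of its elements is a difference of two realizations of $\ta$ over $E_3$.
So $K$ is a definable additive group, and it has rank $r$ by 2.
For $\beta$ as in \eqref{eqmult} and $\kappa\in K$, we have $\beta\kappa+\ta=\beta(\kappa+\ta)=\ta$.
Hence $\beta K\subseteq K$, and $K$ is closed under composition.

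Let $0\neq\kappa\in K$, and let $\alpha,\beta$ be independent realizations of $\ta$ over $E_3,\kappa$.
The pairs $(\alpha,\beta)$ and $(\alpha+\kappa,\beta)$ come from distinct directions $\omega$ and $\omega'$.
If $\kappa w=0$, then $(w,\alpha w,\beta w)\in V_\omega\cap V_{\omega'}=0$. So $\kappa$ is injective.
Left multiplication by $\kappa$ is then an injective definable endomorphism of $(K,+)$,
hence it is surjective. A solution of $\kappa\varepsilon=\kappa$ is the identity of $W$,
so $1\in K$, and $\kappa$ has a right inverse.
Thus $K$ is a division ring, and an algebraically closed field by Fact \ref{basic} (5).

Since $\rk W=\rk K$, the $K$-space $W$ has dimension 1.
Each $\beta$ as in \eqref{eqmult} lies in $\beta K\subseteq K$, so $\ta$ is the generic type of $K$.
Identifying $W$ with $K$, we get $V=K^3$ and $V_\omega=K(1,\alpha,\beta)$.
\end{proof}

\subsection{Identification}

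\begin{theo}\label{thid}
The group $G$ is definably isomorphic to $\PSL_2(K)$.
\end{theo}

\begin{proof}
The group $\widehat G=G\rtimes\langle\sigma\rangle$ acts on the set $G$
by $b\cdot x=bx\sigma(b)^{-1}$ and $\sigma\cdot x=\sigma(x)$.
This action preserves $I$ and permutes the lines.
Conjugating it by a right translation, we obtain an action which preserves $\Pi$ and permutes the lines.
So each $\gamma\in\widehat G$ preserves $\mu$ on triples which are generic over $\gamma$.

\medskip
\emph{1. The group $\widehat G$ acts on $V$, and $G$ acts faithfully.}
\medskip

By \eqref{eqmu}, for independent generic $v,p,y$ over $E_1,\gamma$, we have
$$\gamma(y+v)-\gamma(y)=\gamma(p+v)-\gamma(p).$$
Every element of $V$ is a sum of two generic ones.
So for every $v\in V$, the element $\varphi_\gamma(v)=\gamma(y+v)-\gamma(y)$
does not depend on the choice of $y$ generic over $E_1,\gamma,v$.
The map $\varphi_\gamma$ is additive, and $\varphi_{\gamma\gamma'}=\varphi_\gamma\varphi_{\gamma'}$.
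By definability of the generic type, this action is definable.

Suppose that $G$ acts trivially on $V$. Then each $b\in G$ acts on generic points as a translation of $V$,
and this translation is trivial since $G$ is perfect.
So $bx=x\sigma(b)$ for generic $x$. Then $b$ commutes with the quotient of two independent generic elements,
and $G$ is abelian, which is absurd.
By Proposition \ref{equal}, the action of $G$ is faithful.

\medskip
\emph{2. The action is $K$-linear.}
\medskip

For $\omega$ generic over $E_3,\gamma$, the map $\gamma$ sends $l(p,\omega)$ to $l(\gamma p,\gamma\omega)$,
so $\varphi_\gamma(V_\omega)=V_{\gamma\omega}$.
Let $\kappa\in K$ and $\psi=\varphi_\gamma^{-1}\kappa\varphi_\gamma$.
By Proposition \ref{field}, we have $\psi(v)\in Kv$ for $v$ generic over $E_3,\gamma,\kappa$.
Comparing two independent generic vectors with their sum, we see that the additive map $\psi$ is a scalar.
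So $\widehat G$ acts definably on the field $K$, and this action is trivial by Fact \ref{basic} (5).
Thus $\varphi$ maps $\widehat G$ to $\GL_3(K)$, and it embeds the perfect group $G$ in $\SL_3(K)$.

\medskip
\emph{3. Conclusion.}
\medskip

Since $\sigma$ inverts a member of $\Bm$, we have $\tr\varphi_b=\tr\varphi_b^{-1}$
for all $b\in\bigcup\Bm$. This equation defines a proper closed subset of $\SL_3(K)$,
and finitely many translates of $\bigcup\Bm$ cover $G$.
So the Zariski closure of $\varphi(G)$ has dimension less than 8.
It is connected and nonsolvable, so it has a simple algebraic quotient of dimension less than 8,
which is $\PSL_2(K)$. We obtain a nontrivial definable homomorphism from $G$ to $\PSL_2(K)$.
It is injective by Proposition \ref{equal}.
It is surjective because both groups have rank $3r$ and $\PSL_2(K)$ is connected.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
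The inequality is Proposition \ref{ineq}, and Theorem \ref{thid} identifies $G$ in case of equality.
Conversely, $\PSL_2(K)$ has rank $3\rk K$,
and the centralizer of a generic element is a maximal torus, of rank $\rk K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA1}]
By Fact \ref{dihedral}, the group $B$ is an abelian TI Carter subgroup and $n=3r=3k$.
It is connected with finitely many involutions, so each of its elements is a square in $B$.
As it is inverted by an element of $G$, we have $B\leq G'$.
So $G'$ contains the generic set $\bigcup\Bm$, and $G$ is perfect.
Main Theorem \ref{main} applies.
\end{proof}

\end{document}
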